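\documentclass[11pt,reqno]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\def\ve{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{{\rm d}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{results}{Results on inviscid fluids}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{The Time Scale of Lagrangian Instability\\ in Hamiltonian Flows and Perfect Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long a shear flow keeps a mass of particles near their streamlines under an arbitrary time-dependent incompressible perturbation of size $\ve$. The time is $\ve^{-4/3}$. Stability up to this time needs only an $H^1$ bound on the perturbation, and instability at this time occurs for perturbations that are small in any $C^r$. This disproves the exponentially long stability time asserted by Drivas, Elgindi and Jeong, and gives the optimal replacement. For the two-dimensional Euler equation, we deduce Lagrangian stability beyond the nonlinear time for perturbations of small enstrophy. We also construct exact solutions on the cylinder, arbitrarily close to Couette flow, that cross the streamlines at constant speed forever. Superposing them moves an arbitrarily large mass of fluid arbitrarily far.
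\end{abstract}

\tableofcontents

\section{Introduction}

A steady flow can be stable as a velocity field while the particles that it carries go astray. Along the streamlines this happens at once, because a small error in speed accumulates linearly in time. Across the streamlines the situation is different. If neighboring streamlines are traversed at different rates, then a disturbance can resonate with only a few of them at a time, and most of its effect averages out. It is natural to ask how much protection this gives when nothing is known about the disturbance except its size.

Let $\T=\R/2\pi\mathbb Z$, and let $M=\T\times[0,1]$, with points $z=(x,y)$. Consider the velocity field
\[
u(z,t)=(V(y),0)+w(z,t),
\]
where $w$ is divergence free and tangent to $\partial M$. Write $\Phi=(\Phi_1,\Phi_2)$ for its flow, and $\widetilde\Phi$ for the lift of the flow to $\R\times[0,1]$. If $w$ has size $\ve$, then trivially most particles remain near their streamlines for times much shorter than $\ve^{-1}$. Drivas, Elgindi and Jeong \cite[Theorem 1.1]{DEJ} assert far more: for strictly monotone $V$ and $\sup_t\|w(t)\|_{L^2}<\ve$,
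\begin{align}
\|\Phi_2(t)-y\|_{L^2}&\le C\sqrt\ve\,\log(1+|t|),\label{dej1}\\
\|\widetilde\Phi_1(t)-x-tV(\Phi_2(t))\|_{L^2}&\le C\sqrt\ve\,|t|.\label{dej2}
\end{align}
We show that both estimates are false, and we find the correct law.

\begin{theorem}\label{main}
Let $V\in C^1([0,1])$, with $V'$ nowhere zero.
\begin{enumerate}
\item[(i)] If $\sup_t\|w(t)\|_{H^1(M)}\le\ve$, then for all $t\ge0$,
\begin{equation}\label{law}
\int_M\sup_{0\le s\le t}|\Phi_2(z,s)-y|\,\rmd z\le C\big(\ve\sqrt t+\ve^{4/3}t\big),
\end{equation}
where $C$ depends only on $V$.
\item[(ii)] Let $V(y)=y$ and $r\ge1$. There is $c>0$ such that, for every sufficiently small $\ve$ and every $t\ge1$, some smooth $w$ with $\sup_s\|w(s)\|_{C^r(M)}\le\ve$ satisfies
\[
\|\Phi_2(t)-y\|_{L^1}\ge c\min\big\{1,\ \ve\sqrt t+\ve^{4/3}t\big\}.
\]
\end{enumerate}
\end{theorem}

Thus the largest possible drift is diffusive until $t\sim\ve^{-2/3}$, is ballistic afterwards, and becomes macroscopic at $t\sim\ve^{-4/3}$. The answer is the same for every norm between $H^1$ and $C^r$. In the $L^2$ norm used in \eqref{dej1}, the trivial time $\ve^{-1}$ cannot be improved at all (Corollary \ref{failure}).

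Let us explain the exponent. Over a time $\tau$, the shear averages the perturbation down to a vertical displacement $\ve\sqrt\tau$. The shear then converts this displacement into a change of phase $\ve\tau^{3/2}$. Averaging along unperturbed trajectories is therefore accurate until $\tau\sim\ve^{-2/3}$. If the displacements from successive periods of this length add coherently, the resulting speed is $\ve^{4/3}$. The difficulty in (i) is that $w$ is not even bounded by its $H^1$ norm, and that averaging fails for the particles that are trapped by $w$. We give each frequency its own time step, and we treat trapped particles by a stopping time argument. The difficulty in (ii) is to keep the displacements coherent over $\ve^{-2/3}$ periods. We do this with an exactly solvable accelerating wave.

\begin{remark}[On earlier work]
Nekhoroshev's theorem \cite{Nek} bounds Arnold diffusion \cite{As} for every trajectory, over exponentially long times. Its non-autonomous versions require time dependence that is quasi-periodic \cite{Bou}, or slow \cite{FW}, or the motion of a fast particle in a potential \cite{GZ}. Theorem \ref{main} concerns typical trajectories and assumes nothing about the time dependence. The gain of $\sqrt\tau$ is the mechanism behind velocity averaging \cite{GLPS}, and $\ve^{-2/3}$ is Dupree's decorrelation time in plasma physics \cite{Dup}. The coherent orbits in (ii) are Chirikov's accelerator modes \cite{Chi}. Sweeping a resonance through phase space is a familiar device in accelerator physics.
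\end{remark}

\subsection{On the Lagrangian stability of 2d ideal fluid flows}

The $H^1$ norm of the velocity is the one controlled by enstrophy, and hence by the classical stability theory of the Euler equation. This allows us to apply Theorem \ref{main} to perfect fluids, and we complement it with exact solutions.

\begin{results}{\rm [Informal Statement]}
\begin{enumerate}
\item {\bf Stability beyond the nonlinear time (Theorem \ref{eulerstab}):} For every bounded vorticity within $\ve$ of Couette flow in $L^2$, most particles stay near their streamlines for times $o(\ve^{-4/3})$. A corresponding statement holds in any smooth bounded domain.
\item {\bf Self-propelled vortex pairs (Theorem \ref{pair}):} On $\T\times\R$ there are solutions, arbitrarily close to Couette flow in $H^1$ for all time, that carry a set of positive area across the shear at constant speed.
\item {\bf Macroscopic Lagrangian instability (Theorem \ref{mass}):} On $\T\times\R$, smooth perturbations of arbitrarily small enstrophy can move an arbitrarily large area of fluid an arbitrarily large distance across the shear.
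\end{enumerate}
\end{results}

For perturbations that are small in a Gevrey class, inviscid damping \cite{BM,IJ} keeps all particles near their streamlines forever. At low regularity, Lin and Zeng \cite{LZ} and Castro and Lear \cite{CL} found steady and traveling waves near Couette flow, but these move along the shear and not across it. Guo and Luo \cite{GL} prove damping for bounded vorticity in the infinite channel, where the fluid does not recirculate.

We should say what is not proved here. The exponent $4/3$ is optimal for prescribed perturbations, but we do not know whether it is optimal for Euler solutions, and points 2 and 3 use the unbounded cylinder. Nor do we settle the conjectures of \v Sver\'ak and Shnirelman on the long-time behavior of the vorticity, for which see \cite{DE}.

\section{Drift in Hamiltonian Flows}

\subsection{Perturbations and their flows}

\begin{definition}
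A \emph{perturbation} is a field $w$ that is divergence free, tangent to the boundary and measurable in time, and that is bounded and log-Lipschitz in space, uniformly on bounded time intervals.
\end{definition}

The last condition ensures that the flow exists and preserves area. It enters none of our estimates. Since $w$ is tangent to $\partial M$, we may write
\[
w=(\partial_yf,-\partial_xf)
\]
with $f$ periodic in $x$ and of mean zero. We denote a trajectory by $z(t)=(x(t),y(t))$. Quantities evaluated along trajectories are regarded as functions of the initial point. In particular, $\|F(z(t))\|_{L^2}=\|F\|_{L^2}$.

\subsection{Proof of the stability estimate}

In this subsection $\|w(t)\|_{H^1}\le\ve$, and constants depend only on $V$. Extend $f$ to $\T\times\R$ by a linear extension operator that is bounded on $H^2$. Take a Littlewood--Paley decomposition $f=\sum_{j\ge0}f_j$, where $f_j$ has spatial frequencies of size at most $2^{j+1}$. With $b_j=-\partial_xf_j$, we have $w_2=\sum_jb_j$ on $M$, and Bernstein's inequality gives
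\begin{equation}\label{LP}
\|f_j(t)\|_{L^2}\le C4^{-j}\ve,\qquad \|b_j(t)\|_{L^2}\le C2^{-j}\ve,\qquad \|\partial_yb_j(t)\|_{L^\infty}\le C2^j\ve .
\end{equation}
We use Carleson's theorem in the following form \cite[Theorem 6.1.1]{Gra}: for $g\in L^2(\R)$,
\begin{equation}\label{carleson}
\Big\|\sup_{s>0}\Big|\int_0^sg(\sigma)e^{i\sigma\lambda}\rmd\sigma\Big|\Big\|_{L^2(\rmd\lambda)}\le C\|g\|_{L^2}.
\end{equation}

We begin with averaging along unperturbed trajectories. Put $L=2\|V'\|_{L^\infty}+1$. For $j\ge0$, an interval $K=[t_K,t_K+|K|]$ and $0\le s\le|K|$, define
\[
B(s,x,y)=\int_0^sb_j(x+\sigma V(y),y,t_K+\sigma)\,\rmd\sigma,
\]
together with a local and a global maximal function,
\[
B^\sharp(s,x,y)=\sup_{|\zeta|\le L2^{-j}}\big(|B|+2^{-j}|\partial_xB|\big)(s,x+\zeta,y),\qquad B^*(y)=\sup_{s,x}B^\sharp(s,x,y).
\]

\begin{lemma}\label{average}
The function
\[
G_{j,K}(x,y)=B^\sharp(|K|,x,y)+\frac1{|K|}\int_0^{|K|}B^\sharp(s,x,y)\,\rmd s+2^{-j/2}B^*(y)
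\]
satisfies $\|G_{j,K}\|_{L^2(M)}\le C2^{-j}\ve\sqrt{|K|}$.
\end{lemma}

\begin{proof}
Write $f_j=\sum_kf_{j,k}(y,t)e^{ikx}$. The Fourier coefficient of $B(s,\cdot,y)$ of order $k$ vanishes unless $0<|k|\le2^{j+1}$. It is bounded by
\[
\beta_k(y)=|k|\sup_{s\le|K|}\Big|\int_0^sf_{j,k}(y,t_K+\sigma)e^{i\sigma kV(y)}\rmd\sigma\Big|.
\]
For fixed $s$ and $\lambda$, apply the inequality
\[
|F(y)|^2\le\int_\R\big(2^j|F|^2+2^{-j}|F'|^2\big)\rmd y'
\]
to $F(y')=\int_0^sf_{j,k}(y',t_K+\sigma)e^{i\sigma\lambda}\rmd\sigma$. Take the supremum over $s$ inside the integral, set $\lambda=kV(y)$, and integrate over $y\in[0,1]$. Since $\rmd y\le C|k|^{-1}\rmd\lambda$, the bound \eqref{carleson} gives
\[
\|\beta_k\|_{L^2(0,1)}^2\le C|k|\int_K\big(2^j\|f_{j,k}\|^2_{L^2(\R)}+2^{-j}\|\partial_yf_{j,k}\|^2_{L^2(\R)}\big)\rmd t .
\]
Summing over $k$ and using \eqref{LP}, we find
\[
\sum_k\|\beta_k\|_{L^2}^2\le C4^{-j}\ve^2|K|.
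\]
Now $B^*\le C\sum_k\beta_k\le C2^{j/2}(\sum_k\beta_k^2)^{1/2}$, which bounds the last term of $G_{j,K}$. For the other two terms, the Sobolev inequality in $x$ on intervals of length $2L2^{-j}$ and Parseval's identity give
\[
\|B^\sharp(s)\|^2_{L^2(M)}\le C\sum_{n=0}^2 4^{-nj}\|\partial_x^nB(s)\|^2_{L^2(M)}\le C\sum_k\|\beta_k\|_{L^2}^2 . \qedhere
\]
\end{proof}

The next lemma transfers this estimate to those true trajectories which are not trapped.

\begin{lemma}\label{window}
Let $J=[t_0,t_0+\tau]$ with $\tau\ge1$. There is a function $\Gamma_J\ge0$ of the initial point, with $\|\Gamma_J\|_{L^2}\le C\ve\sqrt\tau$, such that
\[
\Gamma_J<\frac1\tau\quad\Longrightarrow\quad\sup_{t\in J}|y(t)-y(t_0)|\le\Gamma_J .
\]
\end{lemma}

\begin{proof}
Below, $j$ ranges over the integers with $1\le4^j\le\tau$. Divide $J$ into $2^j$ intervals of length $2^{-j}\tau$, and call this family $\mathcal K_j$. Put $b_*=w_2-\sum_jb_j$, so that $\|b_*\|_{L^2(M)}\le C\ve\tau^{-1/2}$ by \eqref{LP}. Define
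\begin{align*}
\Gamma'&=\sum_j2^{j/2}\Big(\sum_{K\in\mathcal K_j}G_{j,K}(z(t_K))^2\Big)^{1/2}+\int_J|b_*(z(t),t)|\rmd t+\ve\sqrt\tau,\\
\Gamma''&=\frac1\tau\Big(\sum_j\sum_{K\in\mathcal K_j}8^j\Big(\int_K|w_1(z(t),t)|\rmd t\Big)^2\Big)^{1/2}.
\end{align*}
By area preservation and Lemma \ref{average}, the $j$th term of $\Gamma'$ has $L^2$ norm at most $C2^{-j/2}\ve\sqrt\tau$. Also $\|\Gamma''\|_{L^2}^2\le\sum_j4^j\ve^2\le C\ve^2\tau$. Hence
\[
\Gamma_J=C_0\Gamma'+\Gamma''
\]
has the required norm. The constant $C_0$ is fixed below.

Suppose that $\Gamma_J<1/\tau$. Then $\Gamma''<1/\tau$, and so
\begin{equation}\label{horizontal}
\int_K|w_1(z(t),t)|\rmd t\le2^{-3j/2}\qquad\text{for all }K\in\mathcal K_j .
\end{equation}
Let $t\in J$ be such that $|y(\cdot)-y(t_0)|\le1/\tau$ on $[t_0,t]$. It is enough to show that $|y(t)-y(t_0)|\le C_0\Gamma'$, since the lemma then follows by continuity in $t$.

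Fix $j$ and $K\in\mathcal K_j$ with $t_K<t$. Write $(x_K,y_K)=z(t_K)$ and $s_K=\min\{|K|,t-t_K\}$, and set
\[
\zeta(s)=x(t_K+s)-x_K-sV(y_K),\qquad 0\le s\le s_K .
\]
Then $|\dot\zeta|\le(L-1)/\tau+|w_1|$, and therefore $|\zeta|\le L2^{-j}$. In the integral of $b_j(z(\cdot),\cdot)$ over $[t_K,t_K+s_K]$, replace $y(\cdot)$ by $y_K$. By \eqref{LP}, this costs at most $C2^j\ve|K|/\tau=C\ve$. The integral becomes
\begin{align*}
\int_0^{s_K}(\partial_sB)(s,x_K+\zeta(s),y_K)\,\rmd s
={}&B(s_K,x_K+\zeta(s_K),y_K)\\
&-\int_0^{s_K}(\partial_xB)(s,x_K+\zeta(s),y_K)\,\dot\zeta(s)\,\rmd s .
\end{align*}
By \eqref{horizontal}, the last integral is bounded by
\[
\frac{L}{|K|}\int_0^{|K|}B^\sharp(s,x_K,y_K)\rmd s+2^{-j/2}B^*(y_K)\le L\,G_{j,K}(z(t_K)).
\]
The boundary term is at most $G_{j,K}(z(t_K))$ when $s_K=|K|$. For each $j$ there is at most one $K$ with $s_K<|K|$, and for this $K$ the boundary term is at most $B^*(y_K)\le2^{j/2}G_{j,K}(z(t_K))$. Summing over $K$ with the Cauchy--Schwarz inequality, we obtain
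\[
\Big|\int_{t_0}^tb_j(z(s),s)\rmd s\Big|\le C2^{j/2}\Big(\sum_{K\in\mathcal K_j}G_{j,K}(z(t_K))^2\Big)^{1/2}+C2^j\ve .
\]
Finally, sum over $j$ and add the contribution of $b_*$. Since $\sum_j2^j\le2\sqrt\tau$, this gives $|y(t)-y(t_0)|\le C_0\Gamma'$ for a suitable $C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The left side of \eqref{law} is always at most $C\ve t$. We may thus assume that $\ve$ is small and $t\ge1$.

Let $I=[t_0,t_0+\tau]$ with $1\le\tau\le\ve^{-2/3}$. Bisect $I$ repeatedly until the pieces have length in $[1,2)$, and call these last pieces terminal. For a given trajectory, call an interval $J$ of this tree \emph{good} if $\Gamma_J<1/|J|$, and \emph{bad} otherwise. By Chebyshev's inequality,
\begin{equation}\label{bad}
|\{z:\ J\text{ is bad}\}|\le C\ve^2|J|^3 .
\end{equation}
Either $I$ is good, or $I$ is partitioned into good intervals with a bad parent and bad terminal intervals. On a good interval $J$, the coordinate $y$ moves by at most $1/|J|$ from its starting value. Consequently
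\[
\sup_{t\in I}|y(t)-y(t_0)|\le\Gamma_I+\sum_J\frac4{|J|}\mathbf 1_{\{J\text{ bad}\}}+\sum_{J\text{ terminal}}\mathbf 1_{\{J\text{ bad}\}}\int_J|w_2(z(t),t)|\rmd t .
\]
We integrate over $M$. By \eqref{bad}, the first sum contributes at most
\[
C\sum_{n\ge0}2^n\ve^2(2^{-n}\tau)^2\le C\ve^2\tau^2.
\]
By \eqref{bad} and the Cauchy--Schwarz inequality, each of the at most $\tau$ terminal intervals contributes at most $C\ve^2$. Since $\ve\tau^{3/2}\le1$, we conclude that
\[
\int_M\sup_{t\in I}|y(t)-y(t_0)|\,\rmd z\le C(\ve\sqrt\tau+\ve^2\tau^2)\le C\ve\sqrt\tau .
\]
This proves \eqref{law} for $t\le\ve^{-2/3}$. For larger $t$, divide $[0,t]$ into $\lceil\ve^{2/3}t\rceil$ equal intervals. Each of them contributes at most $C\ve^{2/3}$.
\end{proof}

\begin{remark}
Integrating $\dot x=V(y)+w_1$ yields the form of \eqref{dej2} that does hold:
\[
\|\widetilde\Phi_1(t)-x-tV(\Phi_2(t))\|_{L^1}\le C\big(\ve+\ve\sqrt t+\ve^{4/3}t\big)\,t .
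\]
\end{remark}

\subsection{Proof of the instability estimate}\label{lower}

Now $V(y)=y$, and constants may depend on $r$. We will construct perturbations that are only piecewise smooth in time. This suffices: mollifying in time does not increase $\sup_t\|w(t)\|_{C^r}$, and it changes the flow arbitrarily little on bounded time intervals.

Let $S_t(x,y)=(x+ty,y)$. Fix a smooth function $\chi(y)$, compactly supported in $(0,1)$ and equal to $1$ on $[\frac18,\frac78]$. Fix also $m\in C^\infty(\T)$ of mean zero, with
\begin{equation}\label{m}
m(\vartheta)=2\pi-\vartheta\qquad\text{for }|\vartheta|\le1,
\end{equation}
and let $K_\kappa(\vartheta,y)=(\vartheta,y+\kappa m(\vartheta))$. Applying this kick in unit time would require a perturbation of size $\kappa$. The following lemma produces it, exactly, with a much smaller perturbation that acts for a long time.

\begin{lemma}\label{sweep}
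There are $\tau_0$ and $C_1$ with the following property. For $\tau\ge\tau_0$ and $0<\kappa\le1/\tau$, there is a perturbation on a time interval of length $\tau$, with
\[
\sup_t\|w(t)\|_{C^r}\le C_1\kappa\tau^{-1/2},
\]
whose flow over this interval equals $D^{-1}S_\tau K_\kappa D$ on $\T\times[\frac14,\frac34]$. Here $D$ is an area-preserving map that does not change $y$.
\end{lemma}

\begin{proof}
Put $a=1/(\tau-2)$ and $\delta=\kappa/\sqrt{2a}$. Both are small. We work on the time interval $[-1,\frac1a+1]$.

\emph{Step 1: an accelerating wave.} For $k\neq0$, the improper integral $\int_0^\infty e^{-ik\sigma}\sigma^{-1/2}\rmd\sigma$ has modulus $\sqrt{\pi/|k|}$. By Fourier series, there is therefore a real $g\in C^\infty(\T)$ of mean zero with
\[
\int_0^\infty g'(\vartheta-\sigma)\,\sigma^{-1/2}\rmd\sigma=m(\vartheta).
\]
Define $s=s(X)$ by $X=s+\delta g(s)$, and let $W(X)=a(s(X)-X)$. Then $W$ is periodic and $\|W\|_{C^{r+1}}\le Ca\delta$. (This is the classical Abel inversion that recovers a potential from its travel times.) For $0\le t\le1/a$, take
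\[
f=\chi(y)\,W(x-at^2/2).
\]
Where $\chi=1$, the variables $X=x-at^2/2$ and $p=y-at$ satisfy
\[
\dot X=p,\qquad \dot p=-\frac a{1+\delta g'(s)} .
\]
Differentiation shows that the two quantities
\begin{equation}\label{integrals}
\vartheta=s+\frac{p^2}{2a},\qquad y+\delta\int_0^pg'\Big(\vartheta-\frac{q^2}{2a}\Big)\rmd q
\end{equation}
are conserved. The substitution $\sigma=q^2/2a$ shows that the integral in \eqref{integrals} is $O(\sqrt a)$, uniformly in $p$. Hence $y$ varies by $O(\kappa)$. A trajectory that starts near $\T\times[\frac14,\frac34]$ thus remains where $\chi=1$, and along it $p$ passes from a positive to a negative value. For $p\ne0$, the integral in \eqref{integrals} equals
\begin{equation}\label{tail}
\operatorname{sgn}(p)\Big(\sqrt{a/2}\;m(\vartheta)-aT(s,p)\Big),\qquad T(s,p)=\int_0^\infty\frac{g'(s-\sigma)}{\sqrt{p^2+2a\sigma}}\,\rmd\sigma .
\end{equation}

\emph{Step 2: normal coordinates away from the resonance.} For $|p|\ge\frac1{16}$, define $N(X,p)=(Q,P)$ by
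\[
P=p-\operatorname{sgn}(p)\,a\delta\,T,\qquad Q=\vartheta-\frac{P^2}{2a}=s+\delta|p|T-\tfrac12a\delta^2T^2 .
\]
Let $g_1$ be a periodic primitive of $g$. Two integrations by parts give
\[
T=\frac{g(s)}{|p|}-\frac{ag_1(s)}{|p|^3}+3a^2\int_0^\infty\frac{g_1(s-\sigma)}{(p^2+2a\sigma)^{5/2}}\,\rmd\sigma .
\]
Thus $T-g(s)/|p|$ is $O(a|p|^{-3})$, and so is each of its derivatives. Since $X=s+\delta g(s)$, it follows that
\[
\|N-{\rm id}\|_{C^{r+3}}\le Ca\delta .
\]

By \eqref{integrals} and \eqref{tail}, $\dot P=-a$ on each side of the resonance. The motion has Hamiltonian $a\vartheta=aQ+P^2/2$, so this says that the Poisson bracket $\{Q,P\}$ equals $1$. Hence $N$ preserves area. It is also exact. Indeed, the integral of the closed form $P\,\rmd Q-p\,\rmd X$ over a circle $\{p={\rm const}\}$ equals $\oint(P-p)\,\rmd Q$, which tends to $0$ as $|p|\to\infty$.

Set $\bar x=Q+at^2/2$ and $\bar y=P+at$. Let $N_0$ and $N_1$ be the maps $(x,y)\mapsto(\bar x,\bar y)$ at times $0$ and $1/a$, both defined for $\frac1{16}\le y\le\frac{15}{16}$. We have
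\[
\vartheta=\bar x-t\bar y+\frac{\bar y^2}{2a}.
\]
By \eqref{integrals} and \eqref{tail}, $\bar y$ increases between these two times by exactly
\[
2\delta\sqrt{a/2}\,m(\vartheta)=\kappa m(\vartheta).
\]
With $A(x,y)=(x+y^2/2a,y)$, the flow $\Psi$ from time $0$ to time $1/a$ therefore satisfies
\begin{equation}\label{scatter}
N_1\Psi N_0^{-1}=S_{1/a}A^{-1}K_\kappa A .
\end{equation}

\emph{Step 3: switching on and off.} Each $N_i$ is exact and $O(a\delta)$-close to the identity in $C^{r+3}$. It thus has a periodic generating function of size $O(a\delta)$; see \cite[Chapter 9]{MS}. Cut this function off near the ends of $[\frac1{16},\frac{15}{16}]$ and multiply it by a parameter in $[0,1]$. This gives a Hamiltonian isotopy, supported in the interior of $M$, from the identity to a map that equals $N_i$ on $\T\times[\frac18,\frac78]$. Its Hamiltonian, and that of the inverse isotopy, are $O(a\delta)$ in $C^{r+1}$.

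If $F$ generates an isotopy $\Theta_t$ starting at time $t_1$, then the perturbation with $f=F(x-(t-t_0)y,y,t)$ has flow $S_{t-t_0}\Theta_tS_{t_0-t_1}$. Using this with $t_0=0$, we realize $N_0^{-1}S_1$ during $[-1,0]$. Using it with $t_0=1/a$, we realize $S_1N_1$ during $[\frac1a,\frac1a+1]$. By \eqref{scatter}, the total flow is
\[
S_{\tau-1}A^{-1}K_\kappa AS_1=D^{-1}S_\tau K_\kappa D,\qquad D=AS_1 .
\]
Throughout, $\|w\|_{C^r}\le Ca\delta\le C_1\kappa\tau^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Put $\tau_\ve=(C_1/\ve)^{2/3}$. In each of the following three cases, we set $w=0$ once the construction has ended.

If $1\le t\le\tau_0$, take $f=c\ve\chi(y)\cos(x-sy)$ for times $0\le s\le1$. A particle that starts in $\T\times[\frac14,\frac34]$ moves vertically by $c\ve\sin x$.

If $\tau_0\le t\le\tau_\ve$, apply Lemma \ref{sweep} once, with $\tau=t$ and $\kappa=\ve\sqrt t/C_1\le1/t$. The $L^1$ norm of the displacement is at least $c\ve\sqrt t$, and $\ve^{4/3}t\le C\ve\sqrt t$ in this range.

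If $t\ge\tau_\ve$, repeat the perturbation of Lemma \ref{sweep} periodically, with $\tau=\tau_\ve$ and $\kappa=1/\tau$. After conjugation by $D$, and in terms of $\eta=\tau y$, one period acts by
\begin{equation}\label{standard}
\eta'=\eta+m(\vartheta),\qquad\vartheta'=\vartheta+\eta' .
\end{equation}
Write $\eta=2\pi l+\xi$ with $l\in\mathbb Z$. For $|\vartheta|\le1$, by \eqref{m}, this map is
\[
(l,\vartheta,\xi)\longmapsto(l+1,\ \xi,\ \xi-\vartheta).
\]
It preserves the ellipse $\{\vartheta^2-\vartheta\xi+\xi^2\le\frac34\}$, which lies in $\{|\vartheta|,|\xi|\le1\}$ and has area $\sqrt3\pi/2$. Let $E\subset M$ be the preimage under $D$ of the union of those ellipses that lie in $\{\frac14\le y\le\frac12\}$. Then $|E|\to\sqrt3/16>\frac1{10}$ as $\tau\to\infty$.

For $n\le\tau/30$ periods, the particles of $E$ remain in $\{\frac14\le y\le\frac34\}$ at the end of each period, and
\begin{equation}\label{rise}
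\Big|y(n\tau)-y(0)-\frac{2\pi n}\tau\Big|\le\frac2\tau .
\end{equation}
Taking $n=\min\{\lfloor t/\tau\rfloor,\lfloor\tau/30\rfloor\}$ gives
\[
\|\Phi_2(t)-y\|_{L^1}\ge c\min\{1,t/\tau^2\}\ge c\min\{1,\ve^{4/3}t\}.
\]
Since $\ve\sqrt t\le C\ve^{4/3}t$ in this range, the proof is complete.
\end{proof}

\subsection{A First Application: Failure of the Logarithmic Bound}

\begin{corollary}\label{failure}
Let $V(y)=y$, and let $\ve$ be small.
\begin{enumerate}
\item[(a)] There are a smooth $w$ with $\sup_t\|w(t)\|_{C^r}\le\ve$, a time $t_*\le C\ve^{-4/3}$ and a set $E$ of area at least $\frac1{10}$, such that on $E$,
\[
\Phi_2(t_*)-y\ge\frac15,\qquad|\widetilde\Phi_1(t_*)-x-t_*\Phi_2(t_*)|\ge\frac{t_*}{10}.
\]
In particular, \eqref{dej1} and \eqref{dej2} are false.
\item[(b)] If only $\sup_t\|w(t)\|_{L^\infty}\le\ve$ is required, then the first inequality in {\rm(a)} can be achieved with $t_*\le C\ve^{-1}$.
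\end{enumerate}
\end{corollary}

\begin{proof}
For (a), use the third case above with $t_*=\lfloor\tau/30\rfloor\tau$. During one period, $y$ changes by at most $\ve\tau=o(1)$. So \eqref{rise} gives $y(s)=y(0)+2\pi s/\tau^2+o(1)$ on $E$, uniformly for $s\le t_*$. The total rise is $\pi/15+o(1)$, and
\[
\widetilde\Phi_1(t_*)-x-t_*\Phi_2(t_*)=\int_0^{t_*}(y(s)-y(t_*))\rmd s+O(\ve t_*)=-\Big(\frac\pi{30}+o(1)\Big)t_* .
\]

For (b), let $F$ be periodic with $F'=-m$, and let $n$ be a large integer. On each time interval $[k,k+1)$ with $k\in\mathbb Z$, take
\[
f=n^{-2}\chi(y)F\big(n(x-(t-k)y)\big).
\]
Then $\|w\|_{L^\infty}\le C/n$. Where $\chi=1$, the time-one map is \eqref{standard} in the variables $(\vartheta,\eta)=(nx,ny)$. We choose $n$ comparable to $1/\ve$ and conclude as before, after $\lfloor n/30\rfloor$ steps.
\end{proof}

\begin{remark}[The source of the discrepancy]
We use the numbering of the arXiv version of \cite{DEJ}. Corollary \ref{failure} contradicts Theorems 1.1, 2.5 and 2.10 there. These rest on the argument for Lemma 2.7 of that paper, which can be tested directly. Run Couette flow for a time $t$. Then apply, in unit time, a fixed area-preserving isotopy ending at a map $\varphi$ with $\varphi_2\not\equiv y$. Since $S_t$ preserves both $y$ and area,
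\[
\int_M\widetilde\Phi_1\Phi_2\,\rmd z=t\int_My\,\varphi_2\,\rmd z+O(1)=t\int_My^2\rmd z-\frac t2\|\varphi_2-y\|_{L^2}^2+O(1).
\]
The lemma, with $F(y)=y$, would give $t\int_My^2\rmd z+O(1)$. Its proof bounds an alternating sum over crossing points by the total variation of the stream function over one period. The crossing points, however, may be spread over arbitrarily many periods of the cover.

We do not claim that the qualitative conclusions of \cite{DEJ}, on aging, filamentation and vortex patches, are false. They do require proofs that avoid this lemma.
\end{remark}

\subsection{Extensions}

Because \eqref{law} controls the supremum in time, it can be localized. No global angle variable is needed. Let $\psi_*$ be a smooth function on a compact oriented Riemannian surface. Call a closed regular interior streamline of $\nabla^\perp\psi_*$ \emph{sheared} if the derivative of the period with respect to $\psi_*$ does not vanish there. Let $\mathcal S$ be the union of the sheared streamlines.

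\begin{theorem}\label{surfaces}
Let $\Phi^\ve$ be the flow of $\nabla^\perp\psi_*+w^\ve$, where $w^\ve$ is a Hamiltonian perturbation with $\sup_t\|w^\ve(t)\|_{H^1}\le\ve$. If $\ve^{4/3}t_\ve\to0$ as $\ve\to0$, then
\[
\sup_{0\le s\le t_\ve}|\psi_*\circ\Phi^\ve(s)-\psi_*|\longrightarrow0\qquad\text{in measure on }\mathcal S .
\]
\end{theorem}

\begin{proof}
The open set $\mathcal S$ is covered by countably many annuli, each compactly contained in a larger closed annulus of sheared streamlines. On the larger annulus, action--angle coordinates preserve area and turn $\nabla^\perp\psi_*$ into a shear flow with $V'\ne0$.

Subtract the mean from the Hamiltonian of $w^\ve$, and multiply it by a cutoff that is supported in the larger annulus and equals $1$ near the smaller one. The new perturbation is $O(\ve)$ in $H^1$. Theorem \ref{main}(i), whose proof applies to any interval of $y$, shows that its drift up to time $t_\ve$ tends to $0$ in measure. The two flows agree as long as a trajectory remains where the cutoff equals $1$. This proves the claim on each of the smaller annuli, and hence on $\mathcal S$.
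\end{proof}

\section{Applications to two-dimensional perfect fluids}

We turn to the Euler equation
\[
\partial_t\omega+u\cdot\nabla\omega=0,\qquad\omega=\nabla^\perp\cdot u,\qquad\nabla\cdot u=0,\qquad\nabla^\perp=(-\partial_y,\partial_x),
\]
with $u$ tangent to the boundary. For bounded initial vorticity, Yudovich's solution has a log-Lipschitz velocity, and so the results of the previous section apply to it.

\subsection{Lagrangian stability beyond the nonlinear time}

If the vorticity of a stable steady state is a strictly monotone function of its stream function, then transport of vorticity already ties most particles to their streamlines for all time. For constant vorticity, as in Couette flow, transport gives no such information.

\begin{theorem}\label{eulerstab}
Let $u_*$ be a steady flow of constant vorticity $\omega_*$, in $M$ or in a smooth bounded planar domain. Let $u$ be a solution with bounded vorticity such that $\|\omega_0-\omega_*\|_{L^2}\le\ve$. Suppose that the circulations of $u$ and $u_*$ along each boundary component differ by at most $\ve$.

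For Couette flow $u_*=(y,0)$ in $M$, the flow of $u$ satisfies \eqref{law}. In general, it satisfies the conclusion of Theorem \ref{surfaces}. The constants do not depend on $\|\omega_0\|_{L^\infty}$.
\end{theorem}

\begin{proof}
The function $\omega-\omega_*$ is transported, and the circulations are conserved. The elliptic estimate for the div--curl system therefore gives $\|u(t)-u_*\|_{H^1}\le C\ve$ for all $t$. In these domains, every divergence-free field that is tangent to the boundary is Hamiltonian. So Theorems \ref{main} and \ref{surfaces} apply.
\end{proof}

The same conclusions hold, for the same reason, near any smooth steady state that satisfies a stability estimate $\sup_t\|u(t)-u_*\|_{H^1}\le C\ve$.

\subsection{Vortex pairs that cross the shear}

We now show that the Euler equation itself can sustain a drift. We work on $\T\times\R$, with
\begin{equation}\label{BS}
u=(y,0)+\nabla^\perp G*(\omega+1),\qquad G(x,y)=\frac1{4\pi}\log(\cosh y-\cos x).
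\end{equation}
Two opposite vortices at the same height are not sheared apart, and they propel one another vertically. As they rise, the background flow accelerates them horizontally.

\begin{theorem}[Self-propelled pairs]\label{pair}
Fix $k\ge1$. For every sufficiently small $\Gamma>0$, there are $\varpi\in C^k_c(\T\times\R)$ and $a=\frac\Gamma{4\pi}(1+o(1))$ such that
\[
\omega(x,y,t)=-1+\varpi\big(x-at^2/2,\ y-at\big)
\]
solves the Euler equation, and the following hold with constants independent of $\Gamma$.
\begin{enumerate}
\item[(a)] $\int\varpi=0$, $\|\varpi\|_{L^\infty}\le C$ and $|\operatorname{supp}\varpi|\le C\Gamma$. Moreover, $\|u(t)-(y,0)\|_{H^1}\le C\sqrt\Gamma$ for all $t$.
\item[(b)] There is a set $E$ of area at least $c\sqrt\Gamma$ on which $|\Phi_2(t)-y-at|\le1$ for all $t\in\R$.
\end{enumerate}
\end{theorem}

In particular, no bound on $\|\Phi_2(t)-y\|_{L^2}$ that is sublinear in time holds near Couette flow on the cylinder, even for exact solutions.

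Desingularizing a pair of point vortices is a well-established method; see for instance \cite{HM,DPMP}. The nondegeneracy in Step 1 below is also known \cite{DY}, and we include its short proof.

\begin{proof}
Let $Z=(X,Y)=(x-at^2/2,y-at)$ and $\phi=G*\varpi$. In these coordinates, particles follow the autonomous field $\nabla^\perp\Psi$, where
\[
\Psi=-\tfrac12Y^2+\phi-aX .
\]
We must therefore solve $\nabla^\perp\Psi\cdot\nabla\varpi=0$.

\emph{Step 1: the core.} Let $p=k+1$. Let $U$ be the radially decreasing solution of $-\Delta U=U_+^p$ in $\R^2$ that vanishes on the unit circle. It is the Lane--Emden solution in the unit disc, continued by $-\frac\gamma{2\pi}\log|z|$, where $\gamma=\int U_+^p$. Thus
\[
U=\mathcal N*U_+^p,\qquad\mathcal N=-\frac1{2\pi}\log|z|.
\]
Put $q=pU_+^{p-1}$. We claim that every bounded solution of $-\Delta v=qv$ is a combination of $\partial_1U$ and $\partial_2U$.

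Expand $v$ in angular modes $v_n(r)$. A regular radial solution is a multiple of $rU'+\frac2{p-1}U$, which is unbounded, so $v_0=0$. The positive function $h=-U'$ solves the equation of the first mode. For $n\ge1$, integration by parts then gives
\[
\int_0^\infty\Big(h^2\big((v_n/h)'\big)^2+\frac{n^2-1}{r^2}v_n^2\Big)r\,\rmd r=0 .
\]
There are no boundary terms, because $v_n=O(r^n)$ at $0$ and $v_n$ is a multiple of $r^{-n}$ for $r\ge1$. This proves the claim.

\emph{Step 2: the implicit function theorem.} Let $Z_\pm=(\mp\frac\pi4,0)$. We seek $\varpi=\varpi_++\varpi_-$, where
\[
\varpi_\pm(Z_\pm+\rho z)=\pm\alpha^{-1}F_\pm(z),\qquad F_\pm=\max\{U_\pm,0\}^p\quad\text{for }|z|\le2,
\]
and $\varpi_\pm=0$ elsewhere. The unknowns $U_\pm$ are continuous on $\{|z|\le2\}$, even in $z_2$, and close to $U$. In particular, $F_\pm$ is supported in $\{|z|\le\frac32\}$.

Write $G=-\mathcal N+R$, where $R$ is smooth near $0$, and set
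\begin{align*}
\mathcal R_\pm(z)={}&-\int\big[R(\rho(z-z'))-R(0)\big]F_\pm(z')\rmd z'\\
&+\int\big[G(Z_\pm-Z_\mp+\rho(z-z'))-G(Z_\pm-Z_\mp)\big]F_\mp(z')\rmd z' .
\end{align*}
With four additional real unknowns $\mu_\pm$ and $\nu_\pm$, consider the system
\begin{equation}\label{system}
U_\pm=\mathcal N*F_\pm+\mathcal R_\pm\pm\frac\alpha2z_2^2+\nu_\pm z_1+\mu_\pm,\qquad\int F_\pm=\gamma,\qquad\int z_1F_\pm=0 .
\end{equation}
It is $C^1$ in the unknowns and in $(\alpha,\rho)$, and it respects evenness in $z_2$. At $\alpha=\rho=0$ it decouples, and it is solved by $U_\pm=U$ and $\mu_\pm=\nu_\pm=0$. The linearization of each half is
\[
(v,\mu,\nu)\longmapsto\Big(v-\mathcal N*(qv)-\nu z_1-\mu,\ \int qv,\ \int z_1qv\Big).
\]
This is a compact perturbation of the identity, so it suffices to check that it is injective.

Let $(v,\mu,\nu)$ be in the kernel. Multiply the first equation by $q\partial_1U=\partial_1(U_+^p)$, integrate, and use $\mathcal N*(q\partial_1U)=\partial_1U$. This gives $\nu\gamma=0$. Since $\int qv=0$, the formula $v=\mathcal N*(qv)+\mu$ extends $v$ to a bounded solution of $-\Delta v=qv$. By Step 1 and evenness, $v=c\,\partial_1U$. Finally, $0=\int z_1qv=-c\gamma$. Hence $v=0$ and $\mu=0$.

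The system \eqref{system} thus has a solution for all small $\alpha$ and $\rho$, and $F_\pm\in C^k$ by elliptic regularity. We fix a small $\alpha>0$ once and for all, and we define $\rho$ by $\Gamma=\gamma\rho^2/\alpha$. Then $\int\varpi_\pm=\pm\Gamma$.

\emph{Step 3: the two speeds agree.} Put
\[
a_\pm=\pm\frac{\rho\nu_\pm}\alpha,\qquad\Psi_\pm=-\tfrac12Y^2+\phi-a_\pm X.
\]
The first equation in \eqref{system} says precisely that $U_\pm(z)$ and $\mp\alpha\rho^{-2}\Psi_\pm(Z_\pm+\rho z)$ differ by a constant. So $\varpi_\pm$ is a function of $\Psi_\pm$ near $Z_\pm$, and $\int\varpi_\pm\partial_X\Psi_\pm=0$. Since $\partial_XG$ is odd, the self-interactions vanish, and we obtain
\[
\Gamma a_+=\iint\varpi_+(Z)\varpi_-(Z')\,\partial_XG(Z-Z')\,\rmd Z\,\rmd Z'=\Gamma a_- .
\]
Therefore $a_+=a_-=:a$, and $\varpi$ solves the equation. As $\partial_XG(-\frac\pi2,0)=-\frac1{4\pi}$, we find $a=\frac\Gamma{4\pi}(1+O(\rho))$.

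The bounds on $\varpi$ in (a) are immediate. The average of $\nabla\phi$ in $X$ is supported in $\{|Y|\le2\rho\}$, because $\int\varpi=0$. Fourier series in $X$ then give $\|\nabla\phi\|_{H^1}\le C\|\varpi\|_{L^2}\le C\sqrt\Gamma$.

\emph{Step 4: the trapped fluid.} On the square $\mathcal Q=\{|X-\frac\pi4|\le\frac12,\ |Y|\le\frac12\}$, we have
\[
-\Psi(Z)=\frac{Y^2}2+\frac1{2\pi}\int\log|Z-Z'|\,|\varpi_-(Z')|\,\rmd Z'+O(\Gamma).
\]
Hence $-\Psi\ge-C_2\Gamma$ on $\partial\mathcal Q$. For $\delta>0$, let
\[
E=\{|X-\tfrac\pi4|\le\delta,\ |Y|\le\sqrt\Gamma\}.
\]
Once $\sqrt\Gamma+2\rho\le\delta$, we have $-\Psi\le\frac\Gamma{2\pi}\log(2\delta)+C\Gamma$ on $E$. For a small fixed $\delta$, this is less than $-C_2\Gamma$. Since $\Psi$ is conserved in the moving frame, particles of $E$ never leave $\mathcal Q$. This proves (b).
\end{proof}

\subsection{Transport of a large mass of fluid}

Each pair has enstrophy of order $\Gamma$, but carries an area of order $\sqrt\Gamma$. Many weak pairs can therefore do a great deal of work at very little cost.

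\begin{theorem}[Macroscopic Lagrangian instability]\label{mass}
Let $1\le q<\infty$ and $\ve,R>0$. There are $\omega_0\in-1+C_c^\infty(\T\times\R)$ and $t_*>0$ such that the Euler solution satisfies
\[
\sup_{t\in\R}\|\omega(t)+1\|_{L^q}\le\ve,\qquad\big|\{z:\ \Phi_2(z,t_*)-y\ge R\}\big|\ge R .
\]
\end{theorem}

\begin{proof}
Take $\varpi$, $a$ and $E$ from Theorem \ref{pair}. Let $n=\lceil R/|E|\rceil$ and $t_*=(R+2)/a$. We have
\[
n\|\varpi\|_{L^q}^q\le C(R\sqrt\Gamma+\Gamma),
\]
and we fix $\Gamma$ so small that this is less than $\ve^q/2$. For large $\ell$, choose smooth functions $\varpi^\ell$ of integral zero, supported in a fixed compact set, that converge uniformly to $\varpi$ as $\ell\to\infty$. Set
\[
\omega_0=-1+\sum_{i=1}^n\varpi^\ell(x,y-i\ell).
\]
The $L^q$ bound holds for large $\ell$, and it is conserved.

Let $\varpi_i(t)$ be the $i$th term, transported by the flow, and view it in the coordinates $(x-i\ell t,y-i\ell)$. This change of coordinates preserves the form of \eqref{BS}. The velocity induced by the pieces is bounded independently of $\ell$. So, for $t\le t_*$, each piece is supported in a fixed strip $\{|y|\le C\}$ in its own coordinates. Each piece has integral zero, and
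\[
\nabla G=\Big(0,\pm\frac1{4\pi}\Big)+O(e^{-|y|})\qquad\text{as }y\to\pm\infty .
\]
Hence the velocity induced by the other pieces is $O(e^{-\ell})$ on any fixed strip around the $i$th one.

The functions $\varpi_i$ are uniformly bounded and equicontinuous in time with values in $H^{-1}$. Along a subsequence $\ell\to\infty$, they therefore converge weakly, their velocities converge uniformly on fixed strips, and the limit solves the Euler equation with initial vorticity $-1+\varpi$. The velocity of the limit differs from that of Theorem \ref{pair} by a field in $L^2$. The latter velocity is Lipschitz, so the standard energy estimate shows that the two coincide.

It follows that the flow converges, uniformly on $E\times[0,t_*]$ and in each of the $n$ coordinate systems, to the flow of Theorem \ref{pair}. For large $\ell$, all particles in the $n$ disjoint translates of $E$ have thus risen by at least $at_*-2=R$ at time $t_*$. Their total area is $n|E|\ge R$.
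\end{proof}

The pairs in this proof are kept far apart, and a bounded channel has no room for that. We leave the following open.

\medskip
\noindent\textbf{Question:} In $\T\times[0,1]$, can Euler solutions that are arbitrarily close to Couette flow in enstrophy move a fixed area of fluid a fixed distance across the channel? By Theorem \ref{eulerstab}, a perturbation of size $\ve$ would need a time of at least $c\,\ve^{-4/3}$ to do so.

\end{document}
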